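# Gerby deformations and Lagrangian cycles on hyperkähler varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma$ be a holomorphic two-form on a smooth projective variety. We show that the classes in K-theory supported on $\sigma$-isotropic subvarieties are generated by the complexes that deform along the formal gerbe $\exp(t\bar\sigma)$. On a hyperkähler variety of any deformation type, it follows that a semiregular complex whose Chern character is killed by $\sigma$ in cohomology has isotropic support in the Chow ring. We apply this to $\mathbb P$-objects of rank zero.

## 1. Introduction

For a smooth complex projective variety $X$, let $\mathrm{CH}^*(X)$ be the Chow ring with rational coefficients. A complex $E\in D^b(X)$ has a Chern character $\mathrm{ch}^{\mathrm{CH}}(E)\in \mathrm{CH}^*(X)$. We write $\mathrm{ch}(E)$ for its image under the cycle class map
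$$\mathrm{cl}:\mathrm{CH}^i(X)\longrightarrow H^{2i}(X,\mathbb Q).$$
This map usually loses much information. On a K3 surface, Beauville and Voisin [BV] found a subring on which it is injective, and rigid objects have their classes in that subring.

**Theorem 1.1** (Huybrechts [H], Voisin [V2]). *The Chern character of a spherical object on a projective K3 surface $S$ lies in the subring of $\mathrm{CH}^*(S)$ generated by divisors.*

Now let $X$ be a projective hyperkähler variety of dimension $2n$, with symplectic form $\sigma$. The Beauville–Voisin conjecture [Be, V1] asserts that $\mathrm{cl}$ is injective on the subring generated by divisors and the Chern classes of $X$. Akazawa [A] proved it for very general Debarre–Voisin fourfolds, by showing that the cohomological relations among the Chern classes of the tautological quotient bundle hold in the Chow ring. Similar behaviour is predicted for other rigid objects; see [OG], and [MSY] for Fourier–Mukai kernels.

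Voisin [V3] proposed a geometric approach to these questions through coisotropic and constant cycle subvarieties. In the middle dimension it leads to the following problem.

**Question 1.2.** *Is a Hodge class $\alpha\in H^{2n}(X,\mathbb Q)$ with $\sigma\cup\alpha=0$ a linear combination of classes of Lagrangian subvarieties?*

Knowing that $\alpha$ is algebraic does not answer this. The equation $\sigma\cup\alpha=0$ constrains the components of an effective cycle, but not those of a difference of effective cycles.

We study the question by deforming complexes. Let $X$ be any smooth projective variety and $\sigma\in H^0(X,\Omega^2_X)$. A closed subset is *isotropic* if $\sigma$ vanishes on the smooth locus of each of its components. Let $I_\sigma(X)\subset K_0(X)$ be the subgroup generated by the coherent sheaves with isotropic support. The class $\bar\sigma\in H^2(X,\mathcal O_X)$ defines a formal gerbe $\exp(t\bar\sigma)$. A complex *deforms along $\bar\sigma$* if it extends, to all orders in $t$, as a complex twisted by this gerbe (Definition 2.2). Our main result is the following.

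**Theorem 1.3.** *Let $E\in D^b(X)$.*

1. *If $E$ deforms along $\bar\sigma$, then $[E]\in I_\sigma(X)$. The classes of such complexes generate $I_\sigma(X)$.*
2. *If $E$ is semiregular and $\sigma\cup \mathrm{ch}(E)=0$, then $E$ deforms along $\bar\sigma$.*

Nothing is assumed about the support of $E$ itself.

**Corollary 1.4.** *Let $X$ be a projective hyperkähler variety of dimension $2n$. Let $E\in D^b(X)$ be semiregular, with $\sigma\cup\mathrm{ch}(E)=0$. Then*
$$\mathrm{ch}_i^{\mathrm{CH}}(E)=0\quad (i<n),\qquad \mathrm{ch}^{\mathrm{CH}}_n(E)=\sum_j m_j[Z_j], \tag{1.1}$$
*where $m_j\in\mathbb Z$ and the $Z_j$ are Lagrangian subvarieties.*

The analogues of spherical objects in higher dimension are the *$\mathbb P$-objects* [HT], those with $\mathrm{Ext}^*(E,E)\simeq\mathbb C[u]/(u^{n+1})$ and $\deg u=2$.

**Corollary 1.5.** *Let $E$ be a $\mathbb P$-object of rank zero on a projective hyperkähler variety $X$ of dimension $2n$. Suppose that $\mathrm{ch}_n(E)$ is not annihilated by all of $H^2(X,\mathbb Q)$. Then (1.1) holds, and $X$ contains a Lagrangian subvariety.*

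*The hypothesis on $\mathrm{ch}_n(E)$ is automatic if $E$ is the image of a line bundle under a derived equivalence of hyperkähler varieties.*

These results fall short of the conjectures that motivate them. They do not prove the Beauville–Voisin conjecture for any new family, and they answer Question 1.2 only for the classes described above. I do not construct the semiregular complexes that would be needed to produce Lagrangian subvarieties in a general polarized family (see Proposition 5.1).

The method of discarding part of a complex by passing to the generic fibre of a formal deformation comes from Huybrechts–Macrì–Stellari [HMS] and Huybrechts [H], who deform the complex structure of a K3 surface. Here the variety stays fixed and only a gerbe moves. Such deformations were studied by Toda [To], and on hyperkähler varieties by Markman [M] and Beckmann [B2]. Part (2) of Theorem 1.3 is a form of the semiregularity principle of Buchweitz–Flenner [BF] and Pridham [P]. We give a direct Chern–Weil proof of it, in the spirit of [BLM]. The new point is part (1).

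### Organization of the paper

Section 2 recalls isotropic cycles, superconnections and twisted formal sheaves. Section 3 shows that a twisted formal sheaf without $t$-torsion has isotropic support, and writes the class of a deforming complex in terms of such sheaves. Section 4 completes the proof of Theorem 1.3. Section 5 proves the corollaries and a version in families.

## 2. Preliminaries

Throughout, $X$ is smooth, connected and projective, and $\eta=\bar\sigma$. This is a $d$-closed form of type $(0,2)$, and we use the same letter for its class. For a rational class $\alpha$, the conditions $\sigma\cup\alpha=0$ and $\eta\cup\alpha=0$ are equivalent.

### 2.1. Isotropic cycles

A subvariety $W$ of an isotropic variety $Z$ is isotropic. Indeed, some smooth variety generically finite over $W$ maps to a resolution of $Z$, and $\sigma$ pulls back to zero on that resolution.

The next lemma is standard; compare [V3].

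**Lemma 2.1.** *Let $z$ be an effective cycle of pure dimension $d$ with $\eta\cup[z]=0$. Then its support is isotropic.*

*Proof.* We may assume $d\ge2$. Let $\omega$ be a Kähler form. For each component $Z$, the integral $\int_Z\sigma\wedge\bar\sigma\wedge\omega^{d-2}$ is nonnegative, and it is zero only if $Z$ is isotropic. By hypothesis, a combination of these integrals with positive coefficients is zero. ∎

### 2.2. Superconnections and semiregularity

Let $V$ be a bounded $\mathbb Z$-graded $C^\infty$ vector bundle. Grade $\mathcal A^{0,\bullet}(V)$ by the sum of the form degree and the degree in $V$. A *$\bar\partial$-superconnection* is an operator $A$ of degree one on $\mathcal A^{0,\bullet}(V)$ that satisfies the Leibniz rule for $\bar\partial$. It is *flat* if $A^2=0$. We use the following facts from [Bl, BSW].

* Every $E\in D^b(X)$ is represented by a flat pair $(V,A_0)$.
* The complex $(\mathcal A^{0,\bullet}(X,\mathrm{End}\,V),[A_0,-])$ computes $\mathrm{Ext}^\bullet(E,E)$.
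* Locally, $(V,A_0)$ is gauge equivalent to the Dolbeault complex of a bounded complex of trivial holomorphic bundles.

**Definition 2.2.** The complex $E$ *deforms along $\eta$* if there is a representative $(V,A_0)$ and a formal series $A=A_0+\sum_{k\ge1}t^ka_k$, with $a_k\in\mathcal A^{0,\bullet}(X,\mathrm{End}\,V)$ of degree one, such that
$$A^2=t\eta\cdot\mathrm{id}.$$

Choose a $(1,0)$-connection $\nabla'$ on $V$ that preserves the grading. Then $F_0=[A_0,\nabla']$ represents the Atiyah class of $E$. The *semiregularity map* of [BF] is
$$\mathrm{sr}:\mathrm{Ext}^2(E,E)\longrightarrow\bigoplus_pH^{p+2}(X,\Omega^p_X),\qquad o\longmapsto \mathrm{str}(o\,e^{-F_0}).$$
The complex $E$ is *semiregular* if this map is injective. Up to nonzero constants in each degree, one has
$$\mathrm{sr}(\eta\cdot\mathrm{id}_E)=\eta\cup\mathrm{ch}(E),\qquad \mathrm{sr}(\xi\lrcorner F_0)=\xi\lrcorner\,\mathrm{ch}(E)\quad\text{for }\xi\in H^1(X,T_X). \tag{2.1}$$

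### 2.3. Twisted formal sheaves

We work in the analytic topology, and set $\widehat{\mathcal O}=\mathcal O_X[[t]]$. This sheaf of rings is coherent and Noetherian, and its coherent modules are $t$-adically separated and complete [KS, §1.2].

Choose a finite cover by small polydiscs $U_i$, and write
$$\eta=\bar\partial\beta_i\ \text{ on }U_i,\qquad \beta_i-\beta_j=\bar\partial f_{ij}\ \text{ on }U_i\cap U_j,\qquad f_{ji}=-f_{ij}.$$
The holomorphic functions $c_{ijk}=f_{ij}+f_{jk}+f_{ki}$ form a Čech cocycle that represents $\eta$ up to sign.

A *twisted sheaf* is a family of coherent $\widehat{\mathcal O}|_{U_i}$-modules $\mathcal G_i$, with isomorphisms $\varphi_{ij}:\mathcal G_j\to\mathcal G_i$ on the overlaps, such that $\varphi_{ji}=\varphi_{ij}^{-1}$ and
$$\varphi_{ij}\varphi_{jk}\varphi_{ki}=\exp(tc_{ijk}).$$
Twisted sheaves form an abelian category. Those killed by $t$ are ordinary coherent sheaves on $X$. Since $X$ is compact, the $t$-torsion of a twisted sheaf is a twisted sheaf killed by some power of $t$.

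## 3. Supports of twisted sheaves

### 3.1. The special fibre is isotropic

**Lemma 3.1.** *Let $\mathcal G$ be a twisted sheaf without $t$-torsion, and let $G=\mathcal G/t\mathcal G$. Then $\eta\cup\mathrm{ch}(G)=0$.*

*Proof.* We recall the obstruction calculation of [To]. On $U_i$ there is an extension of $\mathcal O_X$-modules
$$0\longrightarrow G\xrightarrow{\ t\ }\mathcal G_i/t^2\mathcal G_i\longrightarrow G\longrightarrow0 .$$
The maps $\varphi_{ij}$ identify these extensions on overlaps, so they define a section $e\in H^0(X,\mathcal Ext^1(G,G))$. On triple overlaps, the identifications fail to be compatible by the endomorphisms $c_{ijk}\,\mathrm{id}_G$.

In the local-to-global spectral sequence we therefore have
$$d_2e=\pm\eta\cdot\mathrm{id}_G\in H^2(X,\mathcal End(G)).$$
Hence $\eta\cdot\mathrm{id}_G$ vanishes in $\mathrm{Ext}^2(G,G)$. The claim follows from (2.1). ∎

Together with Lemma 2.1, this controls the components of $\mathrm{Supp}\,G$ of largest dimension. To treat the other components we use the deformation to all orders.

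**Proposition 3.2.** *If $\mathcal G$ is a twisted sheaf without $t$-torsion, then $\mathrm{Supp}(\mathcal G/t\mathcal G)$ is isotropic.*

*Proof.* The annihilators of the $\mathcal G_i$ glue to an untwisted coherent ideal $\mathcal I\subset\widehat{\mathcal O}$. By GAGA and Grothendieck's existence theorem, the quotients $\widehat{\mathcal O}/(\mathcal I,t^k)$ come from a closed subscheme
$$\mathcal Z\subset X\times\mathrm{Spec}\,\mathbb C[[t]].$$
The ideal of $\mathcal Z$ maps $\mathcal G$ into $t^k\mathcal G$ for every $k$, so it annihilates $\mathcal G$. By Nakayama's lemma, the special fibre $\mathcal Z_0$ has underlying set $\mathrm{Supp}(\mathcal G/t\mathcal G)$.

Let $Z$ be an irreducible component of $\mathcal Z_0$, of dimension $d$. Let $\mathcal W$ be the union of the irreducible components of $\mathcal Z$ that contain $Z$, and let $\mathcal J$ be its ideal. Each of these components either equals $Z$ or dominates $\mathrm{Spec}\,\mathbb C[[t]]$. In the second case its special fibre is equidimensional and has $Z$ as a component. Thus $\mathcal W_0$ has pure dimension $d$.

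Near a general point $x\in Z$, the schemes $\mathcal Z$ and $\mathcal W$ have the same underlying set. So $\mathcal J^N\mathcal G=0$ near $x$ for large $N$. Let $\mathcal G'$ be the quotient of $\mathcal G/\mathcal J^N\mathcal G$ by its $t$-torsion. It agrees with $\mathcal G$ near $x$. The sheaf $G'=\mathcal G'/t\mathcal G'$ therefore satisfies
$$Z\subset\mathrm{Supp}\,G'\subset\mathcal W_0 .$$
It follows that $\mathrm{ch}_{\dim X-d}(G')$ is the class of an effective $d$-cycle containing $Z$. By Lemma 3.1, this class is killed by $\eta$. By Lemma 2.1, $Z$ is isotropic. ∎

### 3.2. The class of a deforming complex

**Proposition 3.3.** *Suppose that $E$ deforms along $\eta$. Then there are finitely many twisted sheaves $\mathcal G^m$ without $t$-torsion such that*
$$[E]=\sum_m(-1)^m[\mathcal G^m/t\mathcal G^m]\quad\text{in }K_0(X).$$

*Proof.* Take $A$ as in Definition 2.2. On $U_i$ we have $(A-t\beta_i)^2=t\eta-t\bar\partial\beta_i=0$. Thus
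$$C_i=\big(\mathcal A^{0,\bullet}(V)[[t]],\ A-t\beta_i\big)$$
is a complex of $\widehat{\mathcal O}$-modules. Multiplication by $\exp(tf_{ij})$ is an isomorphism $C_j\to C_i$. On triple overlaps these isomorphisms compose to $\exp(tc_{ijk})$.

We check that $C_i$ has coherent cohomology. We may assume that $(V,A_0)|_{U_i}$ is the Dolbeault complex of a complex $P$ of trivial holomorphic bundles. Since $U_i$ is Stein, the inclusion
$$\Gamma(U_i,\mathcal End^\bullet P)\subset\mathcal A^{0,\bullet}(U_i,\mathrm{End}\,V)$$
is a quasi-isomorphism of differential graded Lie algebras. Every formal Maurer–Cartan element of the larger algebra is then gauge equivalent, order by order, to one of the smaller algebra [GM].

Apply this to $A-t\beta_i-A_0$. It identifies $C_i$ with the Dolbeault complex of $P[[t]]$, equipped with an $\widehat{\mathcal O}$-linear differential. So $C_i$ is quasi-isomorphic to a bounded complex of free $\widehat{\mathcal O}$-modules of finite rank. Its cohomology sheaves glue to twisted sheaves $\mathcal H^m$.

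The complex $C_i/tC_i$ represents $E|_{U_i}$. The long exact sequence for multiplication by $t$ gives exact sequences of ordinary coherent sheaves
$$0\longrightarrow\mathcal H^m/t\mathcal H^m\longrightarrow\mathcal H^m(E)\longrightarrow\ker(t\mid\mathcal H^{m+1})\longrightarrow0 .$$
For a twisted sheaf $\mathcal H$, put
$$s(\mathcal H)=[\mathrm{coker}\,t]-[\ker t]\in K_0(X).$$
The sequences above say that $[E]=\sum_m(-1)^m s(\mathcal H^m)$.

By the snake lemma, $s$ is additive. It vanishes on sheaves killed by $t$, hence on sheaves killed by a power of $t$. We may therefore take $\mathcal G^m$ to be $\mathcal H^m$ modulo its $t$-torsion. ∎

## 4. Deforming complexes along the gerbe

### 4.1. Complexes from isotropic subvarieties

**Lemma 4.1.** *Let $f:\widetilde Z\to X$ be a resolution of an isotropic subvariety. Then $E=Rf_*\mathcal O_{\widetilde Z}$ deforms along $\eta$.*

*Proof.* The complex $M=f_*\mathcal A^{0,\bullet}_{\widetilde Z}$ represents $E$. The form $\eta$ acts on it by zero, since $f^*\eta=0$.

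Let $Q=(\mathcal A^{0,\bullet}(V),A_0)$ be a flat representative of $E$. By the local form of $Q$, the complex $\mathrm{Hom}^\bullet(Q,M)$ of $\mathcal A^{0,\bullet}$-linear maps computes $\mathrm{Ext}^\bullet(E,E)$. Choose a cocycle $\phi_0$ representing the identity. Composition with $\phi_0$ is a quasi-isomorphism
$$\mathrm{End}^\bullet Q\longrightarrow\mathrm{Hom}^\bullet(Q,M). \tag{4.1}$$

We solve $A^2=t\eta$ and $\bar\partial\phi=\phi A$ order by order. Suppose that, modulo $t^{k+2}$,
$$A^2=t\eta+t^{k+1}o,\qquad \bar\partial\phi-\phi A=t^{k+1}e.$$
Then $[A_0,o]=0$. Since $\eta\phi=0$, we also have $\bar\partial e+eA_0=-\phi_0o$.

The cone of (4.1) is acyclic, so there are $a$ of degree one and $b$ of degree zero with
$$[A_0,a]=-o,\qquad \bar\partial b-bA_0-\phi_0a=-e .$$
Replacing $(A,\phi)$ by $(A+t^{k+1}a,\ \phi+t^{k+1}b)$ removes both errors. ∎

### 4.2. Semiregular complexes

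**Lemma 4.2.** *If $E$ is semiregular and $\eta\cup\mathrm{ch}(E)=0$, then $E$ deforms along $\eta$.*

*Proof.* Let $k\ge0$. Suppose that $A=A_0+\dots+t^ka_k$ satisfies
$$A^2\equiv t\eta+t^{k+1}o\pmod{t^{k+2}}.$$
For $k=0$ this holds with $o=-\eta$. The identity $[A,A^2]=0$ gives $[A_0,o]=0$. It suffices to prove that $\mathrm{sr}(o)=0$. Indeed, we then have $o=-[A_0,a_{k+1}]$ for some $a_{k+1}$, and the induction continues.

Set $\mathbb A=A+\nabla'$. For each $t\in\mathbb C$ this is a superconnection in Quillen's sense. The form $\mathrm{str}\exp(-\mathbb A^2)$ is polynomial in $t$ for degree reasons. By [Q], it is closed and its class does not depend on $t$. Up to powers of $2\pi i$, that class is $\mathrm{ch}(E)$. Since $\eta\cup\mathrm{ch}(E)=0$, the class of the closed form
$$\Theta(t)=e^{t\eta}\,\mathrm{str}\exp(-\mathbb A^2)$$
does not depend on $t$ either. So the coefficient $\Theta_{k+1}$ of $t^{k+1}$ is $d$-exact.

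Write $F=[A,\nabla']$ and $R=(\nabla')^2$. Then
$$\Theta(t)\equiv\mathrm{str}\exp\big(-t^{k+1}o-F-R\big)\pmod{t^{k+2}}.$$
Count the degree in $\mathrm{End}\,V$ as antiholomorphic degree. Then $o$, $F$ and $R$ have bidegrees $(0,2)$, $(1,1)$ and $(2,0)$, and the supertrace preserves bidegrees.

Each term of $\Theta_{k+1}$ contains $o$ at most once. Hence $\Theta_{k+1}$ has only components of type $(p,q)$ with $q\le p+2$. By cyclicity of the supertrace, the components with $q=p+2$ add up to $-\mathrm{str}(o\,e^{-F_0})$.

Thus the part of $\Theta_{k+1}$ of degree $2p+2$ is an exact form in the $p$-th step of the Hodge filtration. By degeneration of the Hodge–de Rham spectral sequence, its component of type $(p,p+2)$ is $\bar\partial$-exact. This holds for every $p$, so $\mathrm{sr}(o)=0$. ∎

*Proof of Theorem 1.3.* Propositions 3.2 and 3.3 give the first assertion of (1).

Since subvarieties of isotropic varieties are isotropic, $I_\sigma(X)$ is generated by the classes $[\mathcal O_Z]$ with $Z$ integral and isotropic. The difference $[\mathcal O_Z]-[Rf_*\mathcal O_{\widetilde Z}]$ is supported on a proper closed subset of $Z$. Lemma 4.1 and induction on $\dim Z$ give the second assertion of (1).

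Part (2) is Lemma 4.2. ∎

## 5. Lagrangian cycles and $\mathbb P$-objects

In this section $X$ is hyperkähler of dimension $2n$, and $\sigma$ is its symplectic form.

### 5.1. Relations in the Chow ring

*Proof of Corollary 1.4.* By Theorem 1.3, $[E]$ is an integral combination of classes $[\mathcal O_Z]$ with $Z$ integral and isotropic. Each such $Z$ has codimension at least $n$, with equality exactly when it is Lagrangian. By Riemann–Roch [F, Theorem 18.3], $\mathrm{ch}^{\mathrm{CH}}(\mathcal O_Z)$ equals $[Z]$ plus terms of higher codimension. This gives (1.1). ∎

*Proof of Corollary 1.5.* Write $\eta\cdot\mathrm{id}_E=au$ with $a\in\mathbb C$. By Serre duality, the trace $\mathrm{Ext}^{2n}(E,E)\to H^{2n}(X,\mathcal O_X)$ is an isomorphism. We have
$$a^n\,\mathrm{Tr}(u^n)=\mathrm{Tr}(\eta^n\cdot\mathrm{id}_E)=\mathrm{rk}(E)\,\eta^n=0 .$$
Hence $a=0$. By (2.1), both $\eta$ and $\sigma$ annihilate $\mathrm{ch}(E)$.

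By hypothesis, there is then a class $x\in H^{1,1}(X)$ with $x\cup\mathrm{ch}_n(E)\ne0$. Write $x=\xi\lrcorner\sigma$ with $\xi\in H^1(X,T_X)$. Contraction with $\xi$ is a derivation, so
$$0=\xi\lrcorner\big(\sigma\cup\mathrm{ch}_n(E)\big)=x\cup\mathrm{ch}_n(E)+\sigma\cup\big(\xi\lrcorner\,\mathrm{ch}_n(E)\big).$$
Thus $\xi\lrcorner\,\mathrm{ch}_n(E)\neq0$, and $\mathrm{sr}\neq0$ by (2.1). Since $\mathrm{Ext}^2(E,E)$ has dimension one, $E$ is semiregular. Corollary 1.4 gives (1.1). At least one $Z_j$ occurs, because $\mathrm{ch}_n(E)\ne0$.

For the last assertion, let $E=\Phi(L)$, where $\Phi:D^b(Y)\to D^b(X)$ is an equivalence and $L$ is a line bundle. We may assume that $L=\mathcal O_Y$. Let $\mathrm{SH}$ denote the subalgebra of cohomology generated by $H^2$. Let $\bar v$ be the orthogonal projection to $\mathrm{SH}$ of the Mukai vector $\mathrm{ch}\cdot\sqrt{\mathrm{td}}$. We use two known results.

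* The cohomological transform of $\Phi$ preserves the Mukai pairing and maps $\mathrm{SH}(Y)$ onto $\mathrm{SH}(X)$ (Taelman [Ta]).
* Identify $\mathrm{SH}(Y)$ with the harmonic part of the $n$-th symmetric power of the extended Mukai lattice. Then $\bar v(\mathcal O_Y)$ is a nonzero multiple of the harmonic projection of $w^n$, for a vector $w$ of nonzero square (Beckmann [B1, §3]).

The second result implies that $\bar v(\mathcal O_Y)$ has nonzero Mukai square. By the first, so does $\bar v(E)$.

For $i<n$, the map $\sigma^{n-i}:\Omega_X^i\to\Omega_X^{2n-i}$ is an isomorphism. Hence $\sigma\cup\mathrm{ch}(E)=0$ forces $\mathrm{ch}_i(E)=0$ for $i<n$. If $H^2(X,\mathbb Q)$ annihilated $\mathrm{ch}_n(E)$, that class would be orthogonal to $\mathrm{SH}(X)$. Then $\bar v(E)$ would lie in degrees greater than $2n$ and have Mukai square zero, a contradiction. ∎

### 5.2. Lagrangian cycles in families

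**Proposition 5.1.** *Let $\pi:\mathcal X\to B$ be a smooth projective family of hyperkähler varieties over a smooth connected variety. Let $E$ be a semiregular complex on one fibre $X_0$, with $\sigma_0\cup\mathrm{ch}(E)=0$. Suppose that $\mathrm{ch}(E)$ extends to a section $\alpha=\sum_p\alpha_p$ of $\bigoplus_pR^{2p}\pi_*\mathbb Q$.*

*Then on every fibre, $\alpha_n$ is an integral combination of classes of Lagrangian subvarieties. In particular, if $\alpha_n\neq0$, every fibre contains a Lagrangian subvariety.*

*Proof.* By the theorem of the fixed part, $\alpha$ is a Hodge class on every fibre. The kernel of cup product with $\alpha$ on $R^2\pi_*\mathbb Q$ is therefore a subvariation of Hodge structure. It contains $H^{2,0}$ at $0$, hence everywhere.

A semiregular complex deforms to all orders along a base over which its Chern character remains Hodge [BF, P]. The stack of complexes with no negative self-extensions is algebraic [L], and the stack of all perfect complexes is locally geometric and locally of finite presentation [TV]. By Artin approximation, $E$ extends to a perfect complex $\mathcal E$ over an étale neighbourhood of $0$.

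Semiregularity is an open condition. To see this, represent $R\pi_*R\mathcal Hom(\mathcal E,\mathcal E)$ locally by a complex $K^\bullet$ of vector bundles. The sheaves $R^q\pi_*\Omega^p_{\mathcal X/B}$ are locally free and commute with base change. So semiregularity at a point means exactness, at that point, of a complex of vector bundles
$$K^1\longrightarrow K^2\longrightarrow K^3\oplus\bigoplus_pR^{p+2}\pi_*\Omega^p_{\mathcal X/B}.$$
Corollary 1.4 now proves the claim over a dense open subset of $B$.

Consider pairs $(z^+,z^-)$ of effective $n$-cycles on a fibre $X_b$ such that
$$[z^+]-[z^-]=\alpha_n,\qquad \sigma_b\cup[z^\pm]=0.$$
By the argument of the first paragraph, these conditions are constant on each connected component of the relative Chow variety of pairs. There are countably many components, and each is proper over $B$. One of the components satisfying the conditions must therefore dominate $B$, and so maps onto it. By Lemma 2.1, the cycles it parametrizes are Lagrangian. ∎
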